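\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=.75in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Od}{O}

\begin{document}
\title{\bf Exact Limits for the Generalized Orthogonal Procrustes Problem\\ and a Power Method That Attains Them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How accurately can a point cloud and its poses be recovered from many noisy, orthogonally transformed copies, and can the best accuracy be reached efficiently? We answer both questions for the generalized orthogonal Procrustes problem with Gaussian noise, when the number $n$ of copies is proportional to the number $m$ of points. Our results hold in every fixed dimension $d$, for every full-rank point cloud $A$, and at every noise level $\sigma$. We determine the limiting minimax errors for the cloud and for the orthogonal matrices, constants included. A randomly initialized variant of the generalized power method attains both errors with $O(\log^3 n)$ multiplications by the data matrix, knowing only $\sigma$. The problem therefore has no statistical-computational gap. Nontrivial recovery is possible exactly below the noise level $\|A\|(n/(dm))^{1/4}$, and below that level the weaker principal axes of the cloud become recoverable strictly before they appear in the spectrum of the data. The main ingredient is a new inequality for a Haar orthogonal matrix observed in Gaussian noise: the Kullback--Leibler divergence from pure noise is concave in the squared signal-to-noise ratios.
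\end{abstract}

\section{Introduction}

Let $A\in\RR^{d\times m}$ be an unknown cloud of $m$ points in $\RR^d$. The data of the generalized orthogonal Procrustes problem (GOPP) are
\begin{equation}\label{model}
A_i=O_iA+\sigma W_i,\qquad 1\le i\le n,
\end{equation}
where the $O_i\in\Od(d)$ are unknown and the $W_i$ have independent standard Gaussian entries. The task is to estimate $A$ and the $O_i$ up to a common orthogonal transform.

The classical estimator is least squares~\cite{G75}. Ling~\cite{L23} proved that the generalized power method and a semidefinite relaxation both compute it when
\begin{equation}\label{ling}
\sigma\lesssim\frac{\sigma_{\min}(A)}{\kappa^4}\cdot\frac{\sqrt n}{\sqrt d\,(\sqrt{nd}+\sqrt m+\sqrt{n\log n})},
\end{equation}
where $\kappa$ is the condition number of $A$. That work compares~\eqref{ling} with the information-theoretic limit, which it expects to be near $\sqrt n/(\sqrt{nd}+\sqrt m)$ when $AA^\top=I$. Condition~\eqref{ling} forces the signal-to-noise ratio (SNR) of each cloud to diverge. At bounded SNR the poses cannot be estimated consistently, and one has to ask:
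\begin{center}
{\em What is the smallest error that any estimator can achieve?}
\end{center}
In many low-rank estimation problems there is a range of SNR in which the smallest error is beyond all known efficient algorithms. This happens for sparse signals, for mixtures with many clusters, and for synchronization over some finite groups~\cite{LKZ17,PWBM16,PWBM18}. Hence the second question:
\begin{center}
{\em Can an efficient algorithm achieve the smallest error at every noise level?}
\end{center}
For $n$ proportional to $m$, we answer the first question exactly and the second affirmatively.

\subsection{Related works}

Much of the theory of the GOPP concerns computing the least squares estimator. Bandeira, Khoo and Singer~\cite{BKS14} asked when its semidefinite relaxation is tight. Guarantees for the relaxation, the power method and low-rank factorizations appear in~\cite{L23,L21,L26}, and uncertainty quantification in~\cite{Luo26}. For the related problem of $\Od(d)$ synchronization, Gao and Zhang~\cite{GZ23} found the exact minimax risk when the SNR diverges. At high noise, Pumir, Singer and Boumal~\cite{PSB21} estimate $A$ from averaged Gram matrices and prove optimality up to constants. The bias caused by aligning noise to a template is studied in~\cite{YL26}.

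At bounded SNR, Bayes-optimal errors of low-rank models are described by the \emph{global} maximizer of a finite-dimensional potential~\cite{LM19,M17,R20,YWF24}. Approximate message passing (AMP) climbs the same potential and can stop at a \emph{local} maximizer~\cite{LKZ17,MV21}. Our potential is of this known type, and the difficulty is to exclude spurious maximizers. This was done for $\mathbb Z_2$ by Deshpande, Abbe and Montanari~\cite{DAM17}, whose scalar analysis also underlies the case $d=1$ of~\eqref{model}, and for $\mathrm{SO}(2)$ by Yang, Wee and Fan~\cite{YWF24}. AMP over general compact groups was proposed in~\cite{PWBM18}. We know of no previous proof of its optimality over $\Od(d)$ for any $d\ge2$. The GOPP has two further difficulties. A cloud with unequal singular values leads to a potential in $d$ variables. Moreover, a spectral initialization can miss axes that are recoverable.

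We use several known techniques. These are Ginibre's method of duplicated variables~\cite{Gin70}, in the form used for quantum spin systems~\cite{BLU16}, and Gaussian conditioning~\cite{B14,BM11}. We also use the splitting of Gaussian data into independent copies~\cite{LDWR}, and the area argument of~\cite{DM14,DAM17}. Growth from a random start was analyzed for $\mathbb Z_2$ synchronization in~\cite{LFW23}.

Our main contribution is a concavity theorem, valid for all $d$, which excludes spurious maximizers. We combine it with an algorithm that escapes the remaining saddle points and with a matching lower bound.

\subsection{Organization of our paper}
Section~\ref{s:prelim} defines the losses, the potential and the algorithm. Section~\ref{s:main} states the results, and Section~\ref{s:proof} proves them.

\subsection{Notations}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator (or Euclidean), Frobenius and nuclear norms, and $\langle X,Y\rangle=\Tr(X^\top Y)$. The projection onto the column space of $U$ is $P_U$, and $P_U^\perp=I-P_U$. The letter $\Omega$ always denotes an element of $\Od(d)$, and $dR$ is the Haar probability measure on $\Od(d)$. We identify a vector $q\in\RR^d$ with $\diag(q)$. For matrices, $o(1)$ and $O(\cdot)$ refer to the operator norm.

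\section{Preliminaries}\label{s:prelim}

Stack the $A_i$ into $D\in\RR^{nd\times m}$ and the $O_i$ into $O\in\RR^{nd\times d}$, so that $D=OA+\sigma W$. Throughout, $d$ is fixed, $n\to\infty$, and
\begin{equation}\label{regime}
n/m\to\alpha\in(0,\infty),\qquad \sigma^{-2}AA^\top\to\Lambda=\diag(\lambda_1,\dots,\lambda_d),\quad\lambda_1\ge\dots\ge\lambda_d>0 .
\end{equation}
Taking $\Lambda$ diagonal only fixes the common orthogonal transform. The rows of $A$ are then asymptotically the principal axes of the cloud. As in~\cite{L23}, errors are measured after the best global alignment:
\[
L_A=\frac1{\sigma^2}\min_\Omega\|\widehat A-\Omega A\|_F^2,\qquad L_O=\frac1n\min_\Omega\|\widehat O-O\Omega\|_F^2 .
\]
The blocks of $\widehat O$ need not be orthogonal. The zero estimators have limiting losses $\Tr\Lambda$ and $d$.

\subsection{Aligning one cloud, and the potential}

For $H\in\RR^{d\times d}$ let
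\[
\Psi(H)=\log\int_{\Od(d)}e^{\langle H,R\rangle}\,dR .
\]
Then $\Psi(H)=F(HH^\top)$, where $F(S)=\log{}_0F_1(d/2;S/4)$ is smooth near the positive semidefinite cone~\cite[Theorem 7.4.1]{Mui82}. Define
\[
\cS(H)=\nabla\Psi(H),\qquad \cK(H)=2\nabla F(HH^\top),\qquad\text{so that}\quad\cS(H)=\cK(H)H .
\]
The matrix $\cS(H)$ is the mean of $R$ under the law proportional to $e^{\langle H,R\rangle}dR$. It is a smoothed version of the polar factor used by the generalized power method.

Let $Q\succeq0$, let $R$ be Haar distributed, and let $W$ be an independent $d\times d$ standard Gaussian matrix. If we observe $RQ^{1/2}+W$, then $H_Q=RQ+WQ^{1/2}$ is a sufficient statistic and $\E[R\mid H_Q]=\cS(H_Q)$. Put
\[
\psi(Q)=\E\Psi(H_Q)-\tfrac12\Tr Q,\qquad \cM(Q)=\E\big[\cS(H_Q)^\top\cS(H_Q)\big],\qquad\chi(Q)=\E\|\cK(H_Q)\|_F^2 .
\]
Here $\psi(Q)$ is the Kullback--Leibler divergence of the observation from pure noise. The counterpart of $\cM$ for estimating the cloud is
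\[
\cQ(M)=\Lambda-(\Lambda^{-1}+\alpha M)^{-1},\qquad M\succeq0 .
\]
Both $\cM$ and $\cQ$ map diagonal matrices to diagonal matrices; for $\cM$ this follows from sign symmetry. The \emph{potential} is
\[
\Phi(q)=\psi(q)-\sum_{j=1}^d\varphi_j(q_j),\qquad\varphi_j(q_j)=-\frac1{2\alpha}\Big(\log\Big(1-\frac{q_j}{\lambda_j}\Big)+\frac{q_j}{\lambda_j}\Big),\qquad 0\le q_j<\lambda_j .
\]
We will see that its stationary points are the fixed points of $\cT=\cQ\circ\cM$.

\subsection{The orthogonalized power method}

We describe the algorithm for $\sigma=1$; in general, divide the data by $\sigma$ and multiply $\widehat A$ by $\sigma$. Let $\eps=1/\log n$, draw a standard Gaussian matrix $W'$, and form
\[
D_1=\frac{D+\eps W'}{\sqrt{1+\eps^2}},\qquad D_2=\frac{D-\eps^{-1}W'}{\sqrt{1+\eps^2}} .
\]
These are independent noisy copies of the same signal. The algorithm stores matrices $U$ and $Y$ with $nd$ rows and $V$ with $m$ rows, all initially empty. It has two subroutines.

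\medskip\noindent\textsc{Step}$(w)$, for $w\in\RR^{nd}$:
\begin{enumerate}
\item If $P_U^\perp w\ne0$, append $u=P_U^\perp w/\|P_U^\perp w\|$ to $U$ and set $z=D_1^\top u$. Otherwise draw $z\sim\mathcal N(0,I_m)$.
\item Append $v=P_V^\perp z/\|P_V^\perp z\|$ to $V$.
\item Set $y=P_U^\perp D_1v$, append $y+P_UD_2v$ to $Y$, and return $y$.
\end{enumerate}

\noindent\textsc{Estimate}: choose $\widehat B$ with $d$ rows so that $\widehat B^\top\widehat B$ is the best positive semidefinite approximation of rank at most $d$ to $Y^\top Y/n-dI$. With $Y_i$ the $i$th block of $d$ rows of $Y$, set
\[
\widehat A=\widehat BV^\top,\qquad\widehat O_i=\cS(Y_i\widehat B^\top),\qquad K=\operatorname{blkdiag}\big(\cK(Y_i\widehat B^\top)\big)_{i\le n}.
\]
When $Y$ is empty, $Y_i\widehat B^\top=0$.

\medskip\noindent One \emph{round} consists of the following.
\begin{enumerate}
\item[(a)] Call \textsc{Estimate}, then call \textsc{Step} on each of the $d$ columns of $\widehat O$.
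\item[(b)] Set $y\leftarrow\textsc{Step}(0)$, then repeat $y\leftarrow\textsc{Step}(Ky)$ a total of $\lceil\log^2n\rceil$ times.
\end{enumerate}
The \emph{orthogonalized power method} performs $\lceil\log n\rceil$ rounds, calls \textsc{Estimate}, and outputs $(\widehat A,\widehat O)$.

Part (a) is a generalized power iteration with the smoothed polar factor. Orthogonalizing against earlier iterates plays the role of the Onsager correction in AMP. Part (b) is a weighted linear power iteration from a random start, which searches for axes not yet found. The method uses $O(\log^3n)$ matrix-vector products and $O(n\log n)$ evaluations of the fixed $d\times d$ functions $\cS$ and $\cK$. Apart from these evaluations it costs $O(mn\log^3n)$ arithmetic operations.

\section{Main results}\label{s:main}

Our first result is the concavity on which the others rest.

\begin{theorem}\label{thm:concave}
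For every $d\ge1$, every $Q\succ0$ and every symmetric $P\neq0$,
\begin{equation}\label{key}
2\nabla^2\psi(Q)[P,P]<\Tr\big(Q^{-1}\cM(Q)P^2\big).
\end{equation}
Consequently, for all $\alpha$ and $\Lambda$, the potential $\Phi$ is strictly concave as a function of $(q_1^2,\dots,q_d^2)$. It has exactly one local maximizer $q^*$, and the iteration $q\leftarrow\cT(q)$ converges to $q^*$ from every $q$ with $0<q_j<\lambda_j$.
\end{theorem}

Let $\mu^*=\cM(q^*)$ and
\[
r_A=\sum_{j=1}^d(\lambda_j-q_j^*),\qquad r_O=\sum_{j=1}^d(1-\mu_j^*).
\]
The next two theorems show that these are the optimal errors.

\begin{theorem}\label{thm:alg}
For any point clouds satisfying~\eqref{regime} and any $O_i\in\Od(d)$, the orthogonalized power method satisfies
\[
\limsup_{n\to\infty}\E L_A\le r_A,\qquad\limsup_{n\to\infty}\E L_O\le r_O .
\]
Moreover, $\sigma^{-2}\|e_j^\top A\widehat A^\top\|\ge q_j^*-o(1)$ for every $j$, with probability tending to one.
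\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n/m\to\alpha$. Let the $O_i$ be Haar distributed and the columns of $A$ be $\mathcal N(0,\sigma^2\Lambda/m)$, all independent. Then all estimators $\widehat A$, $\widehat O$, and all unit vectors $\widehat v$ computed from the data, satisfy
\[
\liminf_{n\to\infty}\E L_A\ge r_A,\qquad\liminf_{n\to\infty}\E L_O\ge r_O,\qquad\limsup_{n\to\infty}\sigma^{-2}\E(e_j^\top A\widehat v)^2\le q_j^* .
\]
The minimax risks over all $O_i$ and all $A$ with $\|\sigma^{-2}AA^\top-\Lambda\|\le m^{-1/4}$ converge to $r_A$ and $r_O$.
\end{theorem}

The lower bound allows unlimited computation and knowledge of $\Lambda$, and the algorithm needs neither. There is no condition on the noise level or on $\kappa$. By the last assertion of Theorem~\ref{thm:alg} and the third inequality of Theorem~\ref{thm:lower}, one can find a direction correlated with the $j$th axis exactly when $q_j^*>0$. These thresholds can be computed one axis at a time.

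\begin{corollary}\label{cor}
Let $q^{[j]}$ maximize $\Phi$ subject to $q_j=\dots=q_d=0$. Then
\[
q_j^*>0\quad\Longleftrightarrow\quad\alpha\lambda_j^2\,\chi(q^{[j]})>1 .
\]
In particular, $q^*\neq0$ if and only if $\alpha\lambda_1^2>d$. In that case $\chi(q^{[j]})>1/d$ for all $j\ge2$.
\end{corollary}

The information-theoretic threshold is thus
\[
\sigma=\|A\|\Big(\frac{n}{dm}\Big)^{1/4}.
\]
For $AA^\top=I$ this is at least twice the level $\sqrt n/(\sqrt{nd}+\sqrt m)$ suggested in~\cite{L23}. The $j$th singular value of $D$ separates from the noise only when $\alpha\lambda_j^2>d$~\cite{BN12}. The spectral threshold is therefore optimal for the first axis, but once that axis is recoverable it is strictly suboptimal for all the others. The reason is that the strong axes reveal part of each pose, which constrains the directions in which the weak axes can point.

Inequality~\eqref{key} also applies to $\Od(d)$ synchronization. With SNR parameter $s$, the potential of that model is $\psi(sM)-\frac s4\Tr M^2$ on $M\succeq0$~\cite{PWBM18,YWF24}. By~\eqref{key} it is concave in the squared eigenvalues of $M$, strictly so on $M\succ0$, and it is symmetric in them. Its only local maximizer is therefore a multiple of the identity, which is nonzero exactly when $s>d$. We do not carry out the algorithmic analysis for that model.

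Some questions remain. Our results are asymptotic with $d$ fixed, and we have not studied the finite-sample behavior of the algorithm. Our inequalities use invariance under reflections, so they do not cover $\mathrm{SO}(d)$. It would also be interesting to know how far the least squares errors are from $r_A$ and $r_O$ at bounded SNR.

\section{Proofs}\label{s:proof}

\subsection{An overview of the proof}

We take $\sigma=1$. Section~\ref{ss:corr} proves sign constraints on the covariance of $R$ under the law $e^{\langle H,R\rangle-\Psi(H)}dR$. In Section~\ref{ss:key}, an integration by parts turns~\eqref{key} into a pointwise inequality that follows from those constraints. Section~\ref{ss:fixed} deduces that at any suboptimal state, either a nonlinear step gains overlap or the linearized iteration is unstable. Section~\ref{ss:alg} shows that parts (a) and (b) of a round exploit these two alternatives. Section~\ref{ss:lower} proves the lower bound.

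\subsection{Correlation inequalities on the orthogonal group}\label{ss:corr}

For $h\in(0,\infty)^d$ let $Z(h)=e^{\Psi(\diag h)}$ and
\[
\beta_i=\partial_i\log Z,\qquad c_{ij}=\partial_i\partial_j\log Z,\qquad k_i=\beta_i/h_i .
\]
Then $\cS(\diag h)=\diag(\beta)$ and $\cK(\diag h)=\diag(k)$.

\begin{lemma}\label{lem:corr}
For $h\in(0,\infty)^d$:
\begin{enumerate}
\item[(a)] $c_{ij}\ge0$ for all $i,j$;
\item[(b)] $k_i>0$ and $\sum_ik_i<1$, so that $0\preceq\cK\preceq I$ everywhere;
\item[(c)] $E:=\diag(k)-(c_{ij})\succeq0$, and $(k_i-k_j)(h_i-h_j)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1: A linear system.} For $J\subseteq\{1,\dots,d\}$ and $\nu\in\{0,2\}$ let $\Gamma_\nu(J)=|J|(d+\nu-|J|)$ and $\vartheta=\sum_ih_i\partial_i$. Consider
\begin{equation}\label{system}
\big(\vartheta+\Gamma_\nu(J)\big)u_J=\sum_ih_i\,u_{J\triangle\{i\}},\qquad u_J(0)=\mathbf 1\{J=\emptyset\}.
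\end{equation}
Systems of this kind are familiar from the theory of Dunkl operators~\cite{D89}, but we need nothing from that theory. On homogeneous components of degree $\ell\geq1$, \eqref{system} reads $(\ell+\Gamma_\nu(J))u_{J,\ell}=\sum_ih_iu_{J\triangle\{i\},\ell-1}$. Hence there is a unique power series solution $u^{(\nu)}$. It is entire, since $\sum_J|u_{J,\ell}|\le(\sum_i|h_i|)^\ell/\ell!$, and its coefficients are nonnegative. Every monomial of $u_J^{(\nu)}$ is divisible by $h^J=\prod_{i\in J}h_i$, and $h^J$ itself has a positive coefficient.

We claim that, with $H=\diag(h)$,
\begin{equation}\label{minors}
u_J^{(0)}(h)=\int\det(R_{JJ})\,e^{\langle H,R\rangle}dR .
\end{equation}
For $a<b$ let $L_{ab}f(R)=\frac{d}{dt}f(Re^{t(e_ae_b^\top-e_be_a^\top)})|_{t=0}$. When $I+R$ is invertible, $X=(I+R)^{-1}(R-I)$ is skew-symmetric, $L_{ab}\det(I+R)=-X_{ab}\det(I+R)$, and $RX=R-I-X$. Since $H$ is symmetric,
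\[
\sum_{a<b}L_{ab}\det(I+R)\;L_{ab}\langle H,R\rangle=-\det(I+R)\langle H,RX\rangle=\det(I+R)\langle H,I-R\rangle .
\]
The equality of the outer terms extends to $\mathrm{SO}(d)$ by continuity. On the other component $\det(I+R)$ vanishes identically. Apply the identity to $(\varepsilon R,\varepsilon H)$, where $\varepsilon$ is a diagonal sign matrix, multiply by $e^{\langle H,R\rangle}$, and integrate by parts:
\[
-\int e^{\langle H,R\rangle}\sum_{a<b}L_{ab}^2\det(I+\varepsilon R)\,dR=\int e^{\langle H,R\rangle}\det(I+\varepsilon R)\Big(\sum_i\varepsilon_ih_i-\langle H,R\rangle\Big)dR .
\]
Now $\det(I+\varepsilon R)=\sum_J\varepsilon^J\det R_{JJ}$. Also $L_{ab}^2\det R_{JJ}=-\det R_{JJ}$ if exactly one of $a,b$ lies in $J$, and it is zero otherwise. Comparing coefficients of $\varepsilon^J$ shows that the integrals in~\eqref{minors} solve~\eqref{system} with $\nu=0$. This proves the claim. In particular $u^{(0)}_\emptyset=Z$ and $u^{(0)}_{\{i\}}=\partial_iZ$.

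\medskip\noindent{\bf Step 2: Each ratio $u_J^{(\nu)}/u_\emptyset^{(\nu)}$ is nondecreasing in every $h_i$.} Let $p(\varepsilon;h)=\sum_J\varepsilon^Ju_J^{(\nu)}(h)$ for $\varepsilon\in\{\pm1\}^d$, and let $X_i$ be the operator that flips $\varepsilon_i$. Then~\eqref{system} says $(\vartheta+\Gamma)p=(\varepsilon\cdot h)p$, where
\[
\Gamma=\tfrac12\sum_{i<j}(1-X_iX_j)+\tfrac\nu2\sum_i(1-X_i).
\]
Fix $h\ge h'>0$ coordinatewise, and use primes for a second copy of the variables. The homogeneous components $\pi_\ell$ of $p(\varepsilon;h)p(\varepsilon';h')$ satisfy $\pi_0=1$ and
\[
(\ell+\Gamma+\Gamma')\pi_\ell=\sum_i\big((h_i+h_i')\xi_i+(h_i-h_i')\zeta_i\big)\pi_{\ell-1},\qquad\xi_i=\frac{\varepsilon_i+\varepsilon_i'}2,\quad\zeta_i=\frac{\varepsilon_i-\varepsilon_i'}2 .
\]
Let $\mathcal C$ be the closed convex cone generated by the products $\prod_if_i$ with $f_i\in\{\xi_i,\xi_i^2,\zeta_i,\zeta_i^2\}$. We have $\xi_i^2+\zeta_i^2=1$, $\xi_i\zeta_i=0$, $\xi_i^3=\xi_i$ and $\zeta_i^3=\zeta_i$. So $\mathcal C$ contains $1$ and is closed under multiplication. Each of its elements has a nonnegative average over $(\varepsilon,\varepsilon')$.

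The operator $(X_i+X_i')/2$ exchanges $\xi_i^2$ with $\zeta_i^2$ and annihilates $\xi_i,\zeta_i$. The operator $(X_i'-X_i)/2$ exchanges $\xi_i$ with $\zeta_i$ and annihilates their squares. Furthermore
\[
2(X_iX_j+X_i'X_j')=(X_i+X_i')(X_j+X_j')+(X_i'-X_i)(X_j'-X_j).
\]
Thus $-(\Gamma+\Gamma')$ is a scalar plus an operator that preserves $\mathcal C$. It follows that $(\ell+\Gamma+\Gamma')^{-1}=\int_0^\infty e^{-t(\ell+\Gamma+\Gamma')}dt$ preserves $\mathcal C$ for $\ell\geq1$, and by induction $\pi_\ell\in\mathcal C$. Finally,
\[
\varepsilon^J-\varepsilon'^J=\prod_{i\in J}(\xi_i+\zeta_i)-\prod_{i\in J}(\xi_i-\zeta_i)\in\mathcal C .
\]
Averaging its product with $\sum_\ell\pi_\ell$ gives $u_J(h)u_\emptyset(h')-u_\emptyset(h)u_J(h')\ge0$. The case $\nu=0$, $J=\{i\}$ is (a).

\medskip\noindent{\bf Step 3: A factorization.} Write $u=u^{(0)}$ and define
\[
(Tu)_J=\sum_ih_iu_{J\triangle\{i\}},\qquad(Nu)_J=\sum_{i\notin J}u_{J\cup\{i\}}/h_i,\qquad v=u-Nu .
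\]
Regard functions of $J$ as multiplication operators. Then
\[
NT-TN=d-2|J|,\qquad\vartheta N=N\vartheta-N,\qquad N\Gamma_0=(\Gamma_0+d-2|J|-1)N .
\]
Together with $\vartheta u=(T-\Gamma_0)u$, these give $\vartheta v=Tv-(\Gamma_0+d-2|J|)v$. Therefore $w_J=v_{J^c}/(h_1\cdots h_d)$ satisfies the differential equation in~\eqref{system} with $\nu=2$.

Since $v_{J^c}$ is a power series divisible by $h^{J^c}$, every homogeneous component of $w_J$ has degree at least $-|J|$. Let $\ell$ be the lowest degree present in $w$. Then $(\ell+\Gamma_2(J))w_{J,\ell}=0$ for all $J$. As $\Gamma_2(J)>|J|$ for $J\neq\emptyset$, the lowest component lies in $w_\emptyset$ and has degree zero. Let $[d]=\{1,\dots,d\}$. The constant term of $w_\emptyset=u_{[d]}/(h_1\cdots h_d)$ is positive, so $w$ is a positive multiple of $u^{(2)}$. Using $v_{[d]}=u_{[d]}$,
\begin{equation}\label{factor}
1-\sum_ik_i=\frac{v_\emptyset}{u_\emptyset}=\frac{u^{(2)}_{[d]}}{u^{(2)}_\emptyset}\cdot\frac{u^{(0)}_{[d]}}{u^{(0)}_\emptyset}>0 .
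\end{equation}
Also $k_i=u_{\{i\}}/(h_iu_\emptyset)>0$. This proves (b).

\medskip\noindent{\bf Step 4: Proof of (c).} By Step 2 and~\eqref{factor},
\[
\sum_jE_{ij}/h_j=\partial_i\Big(1-\sum_jk_j\Big)\ge0 .
\]
By (a), the off-diagonal entries of $E$ are nonpositive. Hence the matrix $(E_{ij}/(h_ih_j))$ is diagonally dominant, and $E\succeq0$. That matrix is $-4$ times the Hessian of $\log Z$ in the variables $s_i=h_i^2$. So $\log Z$ is concave and symmetric in $s$, with gradient $k/2$. Comparing the gradients at $s$ and at the point with $s_i,s_j$ exchanged gives the last assertion.
\end{proof}

\subsection{Concavity in the squared signal-to-noise ratios}\label{ss:key}

Let $C=\nabla^2\Psi(H)\succeq0$ be the covariance of $R$ under the tilted law, viewed as an operator on $\RR^{d\times d}$. For symmetric $P$, let $\sP$ be the operator $X\mapsto XP$. Expectations below are over $H=H_Q$.

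\begin{proof}[\bf Proof of~\eqref{key}]
\noindent{\bf Step 1: Derivatives of $\psi$.} By Gaussian interpolation and $\E[R\mid H]=\cS$, the derivative of $\E f(H_Q)$ in the direction $P$ is $\E\mathcal Lf$, where $\mathcal Lf=\langle\nabla f,\cS P\rangle+\frac12\Tr(\nabla^2f\,\sP)$. The constraint $R^\top R=I$ gives
\[
\Tr(C\sP)+\langle\cS,\cS P\rangle=\Tr P .
\]
Hence $\mathcal L\Psi=\frac12\Tr P+\frac12\langle\cS,\cS P\rangle$. Differentiating the same identity in $H$ gives $\mathcal L\cS=0$, and so $\mathcal L\langle\cS,\cS P\rangle=\Tr(C\sP C\sP)$. We obtain the standard formulas
\begin{equation}\label{deriv}
\nabla\psi(Q)=\tfrac12\cM(Q),\qquad2\nabla^2\psi(Q)[P,P]=\E\Tr(C\sP C\sP)\ge0 .
\end{equation}
The integrands are bounded and continuous, so these formulas extend to singular $Q$.

\medskip\noindent{\bf Step 2: Integration by parts.} For $Q\succ0$, the density of $H_Q$ is proportional to $\exp(\Psi(H)-\frac12\langle HQ^{-1},H\rangle)$. Let $\cV(H)=\cK(H)\cS(H)$. This field is smooth and bounded, and $H^\top\cV=\cS^\top\cS$. Therefore
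\begin{equation}\label{stein}
\Tr\big(Q^{-1}\cM(Q)P^2\big)=\E\langle HQ^{-1},\cV P^2\rangle=\E\,\mathcal D,\qquad\mathcal D:=\operatorname{div}(\cV P^2)+\langle\cS,\cV P^2\rangle .
\end{equation}
The formula in Step 3 shows that $\mathcal D$ is bounded, which justifies the integration by parts. It remains to prove that $\mathcal D>\Tr(C\sP C\sP)$ for almost every $H$.

\medskip\noindent{\bf Step 3: Computing both sides.} Both sides are invariant under $(H,P)\mapsto(\Omega_1H\Omega_2^\top,\Omega_2P\Omega_2^\top)$. So let $H=\diag(h)$ with distinct positive entries.

Suppose a smooth map satisfies $\mathcal W(\Omega_1H\Omega_2^\top)=\Omega_1\mathcal W(H)\Omega_2^\top$, and write $\mathcal W(\diag h)=\diag(w)$. Its derivative at $\diag(h)$ preserves diagonal matrices. Differentiating the equivariance relation shows that it multiplies $e_ie_j^\top\pm e_je_i^\top$ by $(w_i\mp w_j)/(h_i\mp h_j)$.

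Apply this to $\cS$, and put $\theta_{ij}=-(k_i-k_j)/(h_i^2-h_j^2)$, which is nonnegative by Lemma~\ref{lem:corr}(c). The only nonzero covariances are $\operatorname{Cov}(R_{ii},R_{jj})=c_{ij}$ and, for $i\ne j$,
\[
a_{ij}:=\operatorname{Var}(R_{ij})=k_i-h_j^2\theta_{ij}=k_j-h_i^2\theta_{ij},\qquad b_{ij}:=\operatorname{Cov}(R_{ij},R_{ji})=-h_ih_j\theta_{ij}.
\]
Note that $a_{ij}=a_{ji}\ge|b_{ij}|$. Set $a_{ii}=c_{ii}$ and $\delta=1-\sum_jk_j>0$. The $i$th column of $R$ is a unit vector, so $\beta_i^2+\sum_ja_{ij}=1$. Equivalently,
\begin{equation}\label{column}
\beta_i^2=\delta+E_{ii}+h_i^2\sum_{j\ne i}\theta_{ij}.
\end{equation}
Next apply the derivative formula to $\cV$, for which $w_i=\beta_i^2/h_i$. We have $(\beta_i^2-\beta_j^2)/(h_i^2-h_j^2)=a_{ij}^2-b_{ij}^2$, and therefore
\[
\mathcal D=\sum_i(P^2)_{ii}\Big(2k_ic_{ii}-k_i^2+\sum_{j\ne i}(a_{ij}^2-b_{ij}^2)+k_i\beta_i^2\Big).
\]
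Substituting~\eqref{column} and $E_{ii}=k_i-c_{ii}$ gives
\begin{equation}\label{D}
\mathcal D=\sum_i(P^2)_{ii}\Big(\sum_ja_{ij}^2+\delta k_i+G_i\Big),\qquad G_i=c_{ii}E_{ii}+\sum_{j\ne i}h_i^2\theta_{ij}a_{ij}\ge0 .
\end{equation}
On the other side, with $p_i=P_{ii}$, the list of covariances gives
\[
\Tr(C\sP C\sP)=\sum_{i,j}P_{ij}^2\sum_la_{il}a_{jl}+\sum_{i\ne j}p_ip_j(c_{ij}^2+b_{ij}^2)+2\sum_{i\ne j}P_{ij}^2c_{ij}b_{ij}.
\]

\noindent{\bf Step 4: Comparison.} The first sum is at most $\sum_i(P^2)_{ii}\sum_la_{il}^2$, by the inequality $2xy\le x^2+y^2$. The last sum is nonpositive, because $c_{ij}\ge0\ge b_{ij}$. For the middle sum, the entrywise product of the positive semidefinite matrices $(c_{ij})$ and $E$ is positive semidefinite, and its off-diagonal entries are $-c_{ij}^2$. Hence
\[
\sum_{i\ne j}p_ip_jc_{ij}^2\le\sum_ip_i^2c_{ii}E_{ii}.
\]
Also, $a_{ij}\ge|b_{ij}|=h_ih_j\theta_{ij}$ gives $2p_ip_jb_{ij}^2\le\theta_{ij}a_{ij}(p_i^2h_i^2+p_j^2h_j^2)$. So the middle sum is at most $\sum_ip_i^2G_i\le\sum_i(P^2)_{ii}G_i$. By~\eqref{D},
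\[
\mathcal D-\Tr(C\sP C\sP)\ge\delta\sum_ik_i(P^2)_{ii}>0.\qedhere
\]
\end{proof}

\subsection{Fixed points and their stability}\label{ss:fixed}

We first record three facts.

\emph{Monotonicity.} If $Q\succeq Q'$, then observing $H_Q$ is equivalent to observing $H_{Q'}$ and $H_{Q-Q'}$ with independent noises. By Jensen's inequality, $\cM$ is nondecreasing in the semidefinite order. So is $\cQ$.

\emph{Kernels.} We have $\ker\cM(Q)=\ker Q$. Indeed, $Qx=0$ implies $\cS x=\cK H_Qx=0$, and conversely $x^\top Qx=\E\langle\cS x,H_Qx\rangle$. In particular $\chi(Q)>0$ for $Q\neq0$.

\emph{Unobserved directions.} Let $x$ be a unit vector with $Qx=0$. Then $\Psi(H_Q+tyx^\top)=F(H_QH_Q^\top+t^2yy^\top)$. Two derivatives in $t$ give
\begin{equation}\label{Kcov}
\cK(H_Q)=\E[Rxx^\top R^\top\mid H_Q]=\operatorname{Cov}(Rx\mid H_Q).
\end{equation}
Hence $\E[x^\top R^\top\cK(H_Q)Rx]=\chi(Q)$ and $\chi(0)=1/d$. By Jensen's inequality, $\chi$ is nondecreasing among matrices that annihilate $x$.

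\begin{proof}[\bf Proof of the rest of Theorem~\ref{thm:concave}]
Let $r_j=q_j^2$. The Hessian of $\psi$ in $r$ has entries
\[
\frac{\partial_i\partial_j\psi-\mathbf 1\{i=j\}\,\partial_i\psi/q_i}{4q_iq_j}.
\]
By~\eqref{key} with $Q$ and $P$ diagonal, it is negative definite. So $\psi$ is concave in $r$, up to the boundary by continuity. The function $\varphi_j=\frac1{2\alpha}\sum_{l\ge2}r_j^{l/2}/(l\lambda_j^l)$ is strictly convex in $r_j$ and diverges as $q_j\to\lambda_j$. Thus $\Phi$ is strictly concave in $r$ and has a unique local maximizer. For the same reason it has a unique maximizer $q^J$ on each face $\{q_j=0\text{ for }j\notin J\}$.

Let $\chi_j(q)=\cM(q)_{jj}/q_j$. By~\eqref{deriv} and~\eqref{Kcov}, $\chi_j$ extends continuously to $q_j=0$, where it equals $\chi(q)$. Moreover
\[
4\,\partial_{r_j}\Phi=\chi_j(q)-\frac1{\alpha\lambda_j(\lambda_j-q_j)} .
\]
By concavity, a point $q$ of the face $J$ equals $q^J$ if and only if
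\begin{equation}\label{KKT}
\cT(q)=q\quad\text{and}\quad\alpha\lambda_j^2\chi(q)\le1\ \text{ for all }j\in J\text{ with }q_j=0 .
\end{equation}
In particular, each fixed point of $\cT$ is the maximizer on the face given by its support, so there are finitely many.

We show that if $q^0$ has support $J$, then $q^{t+1}=\cT(q^t)$ converges to $q^J$. All iterates have support $J$, and $q^t\preceq\cQ(I)\prec\Lambda$ for $t\geq1$. The point $\cT(q)$ maximizes the strongly concave function
\[
q'\mapsto\psi(q)+\langle\nabla\psi(q),q'-q\rangle-\sum_j\varphi_j(q_j').
\]
This function lies below $\Phi$, because $\psi$ is convex in $q$, and it equals $\Phi$ at $q'=q$. Hence $\Phi(q^{t+1})-\Phi(q^t)\ge c\|q^{t+1}-q^t\|^2$, and the steps tend to zero. The limit points form a connected set of fixed points, so $q^t$ converges to some $\bar q$. If $\bar q\ne q^J$, then by~\eqref{KKT} some $j\in J$ has $\bar q_j=0$ and $\alpha\lambda_j^2\chi(\bar q)>1$. But then $q_j^{t+1}/q_j^t\to\alpha\lambda_j^2\chi(\bar q)>1$, which contradicts $q_j^t\to0$.
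\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
If $i<j$ and $q_i^*=0<q_j^*$, then exchanging these coordinates does not decrease $\Phi$, contrary to uniqueness. So $q_j^*=0$ if and only if $q^*=q^{[j]}$. By~\eqref{KKT} this holds if and only if $\alpha\lambda_j^2\chi(q^{[j]})\le1$. For $j=1$ we have $\chi(0)=1/d$.

If $\alpha\lambda_1^2>d$ and $j\ge2$, then $q^{[j]}\ne0$ by~\eqref{KKT}. By~\eqref{Kcov}, $\cK(H_{q^{[j]}})$ has trace one. So $\chi(q^{[j]})\ge1/d$, with equality only if $\cK=I/d$ almost surely. This fails, since $k_i\le1/h_i$ and $\|H_{q^{[j]}}\|>d$ with positive probability.
\end{proof}

The algorithm produces overlap matrices that need not be diagonal. The next lemma handles them. For $0\preceq M\preceq I$, $Q=\cQ(M)$ and a unit vector $x$, define the continuous function
\[
\varrho(M,x)=\sqrt{\frac\alpha{\chi(Q)}}\cdot\frac{\E[x^\top R^\top\cK(H_Q)Rx]-2\sqrt{x^\top Mx}}{x^\top(\Lambda^{-1}+\alpha M)x}.
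\]

\begin{lemma}\label{lem:dichotomy}
For each $\eta>0$ there is $\gamma>0$ with the following property. If $0\preceq M\preceq I$ and $Q=\cQ(M)\not\succeq q^*-\eta I$, then either $\lambda_{\max}(\cM(Q)-M)\ge\gamma$, or $\varrho(M,x)\ge1+\gamma$ for some unit vector $x$.
\end{lemma}

\begin{proof}
By compactness, it suffices to assume $M\succeq\cM(Q)$ and $Q\not\succeq q^*$, and to find $x$ with $\varrho(M,x)>1$. We have
\[
Q=\alpha\Lambda M^{1/2}(I+\alpha M^{1/2}\Lambda M^{1/2})^{-1}M^{1/2}\Lambda .
\]
So $Qx=0$ implies $M\Lambda x=0$, then $\cM(Q)\Lambda x=0$, and then $Q\Lambda x=0$. Thus $\ker Q$ is $\Lambda$-invariant. Choose an eigenbasis of $\Lambda$ in which the range of $Q$ is spanned by $\{e_j\}_{j\in J}$. This does not change the matrix $\diag(q^*)$, because by uniqueness $q_i^*=q_j^*$ whenever $\lambda_i=\lambda_j$.

Take a diagonal $q^0\preceq Q$ with support $J$. Since $\cT$ is monotone and $\cT(Q)\preceq Q$, all iterates $\cT^t(q^0)$ lie below $Q$. They converge to $q^J$, so $q^J\preceq Q$ and hence $q^J\ne q^*$. By~\eqref{KKT}, some $j\notin J$ has $\alpha\lambda_j^2\chi(q^J)>1$. Now $Qe_j=Me_j=0$ and $\chi(Q)\ge\chi(q^J)$. Therefore $\varrho(M,e_j)=\lambda_j\sqrt{\alpha\chi(Q)}>1$.
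\end{proof}

\subsection{Convergence analysis via Gaussian conditioning}\label{ss:alg}

The algorithm is equivariant in law under $A_i\mapsto\Omega_iA_i$, and the losses are invariant. So we may take the $O_i$ independent and Haar distributed. We rename $A/\sqrt{1+\eps^2}$ as $A$, which preserves~\eqref{regime} and changes the risks by $o(1)$. Then
\[
D_1=OA+W^{(1)},\qquad D_2=OA+\eps^{-1}W^{(2)},
\]
with independent standard Gaussian noises. There are $T=O(\log^3n)$ calls to \textsc{Step}. Let $u_t,v_t,y_t$ be the vectors produced in the $t$th call, with $u_t=0$ if $U$ is not extended. We track
\[
M=O^\top P_UO/n,\qquad Q=AP_VA^\top .
\]
Both increase with time, and $M\preceq I$.

Condition on $O$ and on all the vectors appended so far, together with the values of $P_V^\perp z$ and $y$. Then $P_U^\perp W^{(1)}P_V^\perp$ is a standard Gaussian matrix projected on both sides. This follows by induction. Each query reveals one row or one column of this matrix, in a basis determined by the past, and that direction is then removed.

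Complete the projected noises with auxiliary independent Gaussians. We obtain independent vectors $g_t'\sim\mathcal N(0,I_m)$ and $g_t\sim\mathcal N(0,I_{nd})$, each independent of $O$ and of the past at the moment it is revealed, such that
\begin{equation}\label{cond}
v_t\propto P_V^\perp(A^\top O^\top u_t+g_t'),\qquad y_t=P_U^\perp(OAv_t+g_t).
\end{equation}
In the first formula $V$ does not yet contain $v_t$, and in the second $U$ already contains $u_t$. The $t$th column of $Y$ is
\[
OAv_t+g_t+\Delta_t,\qquad\Delta_t=P_U(\eps^{-1}W^{(2)}v_t-g_t).
\]
The vector $U^\top W^{(2)}v_t$ is also conditionally standard Gaussian, because the nonzero matrices $u_sv_t^\top$ are orthonormal. Let $G=[g_1,\dots,g_T]$ and $G'=[g_1',\dots,g_T']$.

With probability $1-O(1/n)$ the following three statements hold. We call this the \emph{good event}.
\begin{enumerate}
\item[(G1)] The matrices $G^\top G/n-dI$, $O^\top G/n$, $G'^\top G'/m-I$ and $AG'/\sqrt m$ are $o(1)$.
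\item[(G2)] In every call, $\|\Delta_t\|$, $\|P_Ug_t\|$, $\|P_UKg_t\|$ and $\|P_Vg_t'\|$ are at most $n^{1/4}$, and $\|Kg_t\|^2=\|K\|_F^2+o(n)$. The projections are those of~\eqref{cond}.
\item[(G3)] For each of the finitely many bounded continuous functions $f$ used below, uniformly over $B\in\RR^{d\times T}$ in any prescribed bounded set,
\[
\frac1n\sum_{i=1}^nf\big(O_i,(O_iB+G_i)B^\top\big)=\E f(R,H_{BB^\top})+o(1).
\]
Here $G_i$ is the $i$th block of $d$ rows of $G$. The conclusion is unchanged if the second arguments are perturbed by matrices whose squared Frobenius norms sum to $o(n)$.
\end{enumerate}
Statements (G1) and (G2) are standard Gaussian tail bounds, since $T$ is polylogarithmic and $\|K\|\le1$. For Lipschitz $f$, (G3) follows from Hoeffding's inequality, a union bound over a net of size $e^{O(T\log n)}$, and $\|G\|=O(\sqrt n)$. For continuous $f$, approximate by Lipschitz functions on compact sets. This suffices because the arguments have bounded empirical second moments.

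\begin{lemma}\label{lem:SE}
On the good event the following hold, uniformly in time.
\begin{enumerate}
\item[(i)] $Q=\cQ(M)+o(1)$.
\item[(ii)] At each call to \textsc{Estimate} there is $\Omega$ with $\|\widehat B-\Omega AV\|_F=o(1)$. With $\widetilde O=\widehat O\Omega$, both $O^\top\widetilde O/n$ and $\widetilde O^\top\widetilde O/n$ equal $\cM(Q)+o(1)$. Moreover
\[
\|K\|_F^2/n=\chi(Q)+o(1),\qquad O^\top KO/n=\E[R^\top\cK(H_Q)R]+o(1).
\]
\item[(iii)] If a round starts in state $(M,Q)$, then after part (a) the new state satisfies $M^+\succeq\cM(Q)-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Xi$ have columns $O^\top u_t/\sqrt n$, so that $\Xi\Xi^\top=M$. By~\eqref{cond}, $V$ is the Gram--Schmidt orthonormalization of $X=\sqrt nA^\top\Xi+G'$, where only the columns generated so far are kept. By (G1),
\[
X^\top X/m=I+\alpha\Xi^\top\Lambda\Xi+o(1),\qquad AX/\sqrt m=\sqrt\alpha\Lambda\Xi+o(1).
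\]
Insert these into $Q=AX(X^\top X)^{-1}X^\top A^\top$ and use the Woodbury identity.

(ii) Let $B=AV$, so that $BB^\top=Q$. By (G1) and (G2), $Y^\top Y/n-dI=B^\top B+o(1)$. Hence $\widehat B^\top\widehat B-B^\top B=o(1)$, and this difference has rank at most $2d$. The Powers--St\o rmer inequality gives
\[
\min_\Omega\|\widehat B-\Omega B\|_F^2\le\|\widehat B^\top\widehat B-B^\top B\|_*=o(1).
\]
So $Y\widehat B^\top\Omega$ differs from $(OB+G)B^\top$ by $o(\sqrt n)$ in Frobenius norm. We have $\cS(H\Omega)=\cS(H)\Omega$ and $\cK(H\Omega)=\cK(H)$. The remaining claims follow from (G3), applied with $B$ padded by zero columns.

(iii) After part (a), the columns of $\widetilde O$ lie in the span of $U$. By (ii),
\[
0\preceq\frac1n(P_UO-\widetilde O)^\top(P_UO-\widetilde O)=M^+-\cM(Q)+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:progress}
For each $\eta>0$ there are $\delta,c>0$ such that the following holds for large $n$. To each round we can attach an event $\mathcal E$, determined by the end of that round, whose conditional probability given the earlier rounds is at least $c$. On the intersection of $\mathcal E$ and the good event, either $Q\succeq q^*-2\eta I$ at the start of the round, or $\Tr M$ increases by at least $\delta$ during the round.
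\end{lemma}

\begin{proof}
Let $M_0,U_0$ be the values at the start of the round. By Lemma~\ref{lem:SE}(i) we may assume $\cQ(M_0)\not\succeq q^*-\eta I$. Take $\gamma$ from Lemma~\ref{lem:dichotomy}. In the first alternative of that lemma, Lemma~\ref{lem:SE}(iii) shows that $\Tr M$ increases by at least $\gamma/2$. So assume $\varrho(M_0,x)\ge1+\gamma$ for some unit $x$.

\medskip\noindent{\bf Step 1: An unstable matrix.} Put
\[
\bar\Lambda=(\Lambda^{-1}+\alpha M_0)^{-1},\quad\bar N=\frac1nO^\top P_{U_0}^\perp KP_{U_0}^\perp O,\quad\bar\chi=\frac1n\|K\|_F^2,\quad S=\sqrt{\alpha/\bar\chi}\;\bar\Lambda^{1/2}\bar N\bar\Lambda^{1/2}\succeq0 .
\]
The quantities $\bar\Lambda$ and $\bar\chi$ are bounded above and below by constants. Since $\|P_{U_0}Ox\|^2=n\,x^\top M_0x$, we have $x^\top\bar Nx\ge x^\top O^\top KOx/n-2\sqrt{x^\top M_0x}$. Testing $S$ on $\bar\Lambda^{-1/2}x$ and using Lemma~\ref{lem:SE}(ii) gives
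\[
\lambda_{\max}(S)\ge\varrho(M_0,x)-o(1)\ge1+\gamma/2 .
\]
Hence some interval $(a,a+\gamma')\subset(1,1+\gamma/2)$, of length $\gamma'=\gamma/(2d)$, contains no eigenvalue of $S$. Let $\Pi\neq0$ be the spectral projection of $S$ onto $[a+\gamma',\infty)$.

\medskip\noindent{\bf Step 2: The linear recursion.} Suppose $\Tr M$ increases by less than $\delta$ in this round. Number the calls in part (b) by $t=0,1,\dots$, and put $x_t=Av_t$ and $p_t=O^\top u_t/\sqrt n$. Then $\|x_t\|$ and $\|p_t\|$ are $O(\sqrt\delta)$. Throughout the round,
\[
AP_V^\perp A^\top=\bar\Lambda+O(\sqrt\delta),\qquad O^\top P_U^\perp KP_U^\perp O/n=\bar N+O(\sqrt\delta).
\]
Here we used Lemma~\ref{lem:SE}(i) and absorbed $o(1)$ terms. The implied constants do not depend on $\delta$.

By~\eqref{cond}, (G1) and (G2), the vectors normalized to give $u_{t+1}$ and $v_{t+1}$ have norms $\sqrt{n\bar\chi}(1+O(\sqrt\delta))$ and $\sqrt m(1+O(\sqrt\delta))$. Define
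\[
\xi_t=O^\top P_U^\perp KP_U^\perp g_t/\sqrt n,\qquad\zeta_t=AP_V^\perp g_t' .
\]
These vectors in $\RR^d$ are conditionally centered Gaussian, with bounded covariances. Then
\begin{align*}
p_{t+1}&=\bar\chi^{-1/2}\big(\bar N+O(\sqrt\delta)\big)x_t+O(\|\xi_t\|/\sqrt n),\\
x_{t+1}&=\sqrt\alpha\big(\bar\Lambda+O(\sqrt\delta)\big)p_{t+1}+O(\|\zeta_{t+1}\|/\sqrt n).
\end{align*}
For $w_t=\bar\Lambda^{-1/2}x_t$ we obtain
\begin{equation}\label{growth}
\|w_{t+1}-Sw_t\|\le C_1\sqrt\delta\,\|w_t\|+C_1\big(\|\xi_t\|+\|\zeta_{t+1}\|\big)/\sqrt m .
\end{equation}
Also $w_0=(1+o(1))\bar\Lambda^{-1/2}\zeta_0/\sqrt m$, with a scalar prefactor. Fix $\delta\le\gamma/2$ so small that these estimates hold and $C_1\sqrt{2\delta}\le\gamma'/4$.

\medskip\noindent{\bf Step 3: Escape.} Let $\rho=1+\gamma'/2$. For a constant $L$, let $\mathcal E$ be the event that
\[
\|\Pi\bar\Lambda^{-1/2}\zeta_0\|\ge\max\{2L,\|(I-\Pi)\bar\Lambda^{-1/2}\zeta_0\|\}\quad\text{and}\quad C_1(\|\xi_t\|+\|\zeta_{t+1}\|)\le\tfrac14\gamma'L\rho^t\ \text{ for all }t .
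\]
For $L$ large, the second requirement has conditional probability at least $1/2$ given the first, by Gaussian tails and a union bound. On the good event, the covariance of $\zeta_0$ is at least $\frac12(\Lambda^{-1}+\alpha I)^{-1}$. When this bound holds, the first requirement has conditional probability bounded below.

If this covariance bound fails, or if $\lambda_{\max}(S)<1+\gamma/2$, we declare $\mathcal E$ to hold. Both conditions are known before $\zeta_0$ is revealed, and neither occurs in the case under study.

On $\mathcal E$, we claim that $\|\Pi w_t\|\ge\|(I-\Pi)w_t\|$ and $\|\Pi w_t\|\ge L\rho^t/\sqrt m$ for all $t$. This holds for $t=0$. If it holds at time $t$, the right side of~\eqref{growth} is at most $\frac12\gamma'\|\Pi w_t\|$, and so
\[
\|\Pi w_{t+1}\|\ge(a+\gamma'/2)\|\Pi w_t\|\ge\|(I-\Pi)w_{t+1}\| .
\]
Since $a+\gamma'/2\ge\rho$, the claim follows by induction. At $t=\lceil\log^2n\rceil$ it contradicts the boundedness of $w_t$.
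\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:alg}]
Since $\Tr M\le d$, at most $d/\delta$ rounds can increase $\Tr M$ by $\delta$. With probability tending to one, more than $d/\delta$ of the $\lceil\log n\rceil$ events $\mathcal E$ occur. As $Q$ is nondecreasing and $\eta$ is arbitrary, the final state satisfies $Q\succeq q^*-o(1)$ with probability tending to one. By Lemma~\ref{lem:SE}(ii), $\|\widehat A-\Omega AP_V\|_F=o(1)$, and
\[
L_A\le\Tr(\Lambda-Q)+o(1),\qquad L_O\le d-\Tr\cM(Q)+o(1),\qquad A\widehat A^\top=Q\Omega^\top+o(1).
\]
Monotonicity of $\cM$ gives the assertions in probability. To pass to expectations, note that $L_O\le4d$ always and that $L_A$ is bounded on the good event. The complement has probability $O(1/n)$. Since $\|\widehat B\|^2\le\|Y\|^2/n\le T(\|D_1\|+\|D_2\|)^2/n$, the second moment of $L_A$ is polylogarithmic. So the complement contributes $o(1)$.
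\end{proof}

\subsection{The lower bound}\label{ss:lower}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
For $t\in[0,1]$ and $\tau>0$, consider the observations
\[
D=\sqrt t\,OA+W,\qquad S_O=\sqrt\tau\,O+W_O,\qquad S_A=\sqrt{\tau n}\,A+W_A,
\]
with independent standard Gaussian noises. A bar denotes a posterior mean. Let $nf_n(t,\tau)$ be the Kullback--Leibler divergence of their law from pure noise. The I-MMSE identity~\cite{GSV05} gives
\[
\partial_tf_n=\frac1{2n}\E\|\overline{OA}\|_F^2,\qquad\partial_\tau f_n=\frac1{2n}\E\|\bar O\|_F^2+\frac12\E\|\bar A\|_F^2 .
\]
In particular, $f_n$ is convex in $\tau$.

\medskip\noindent{\bf Step 1: The candidate limit.} Let
\[
f(t,\tau)=\max_q\Big\{\psi(\tau I+tq)+\sum_j\big(\tau q_j/2-\varphi_j(q_j)\big)\Big\}.
\]
For $t>0$ the objective is strictly concave in the variables $(\tau+tq_j)^2$. For $\psi$ this is~\eqref{key}. For the other terms, $(\varphi_j'(q_j)-\tau/2)/(\tau+tq_j)$ is strictly increasing, because $q_j\varphi_j''\ge\varphi_j'$ and $\varphi_j''>0$. The maximizer $q=q(t,\tau)$ is interior, and it is the only solution of
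\begin{equation}\label{SEtau}
q=\cQ(\tau I+t\mu),\qquad\mu=\cM(\tau I+tq).
\end{equation}
Iterating~\eqref{SEtau} from $\mu=0$ gives an increasing sequence, which must converge to this solution. By the envelope theorem,
\[
\partial_tf=\tfrac12\sum_jq_j\mu_j,\qquad\partial_\tau f=\tfrac12\sum_j(q_j+\mu_j).
\]
By uniqueness of $q^*$, we have $q(1,\tau)\to q^*$ and $\mu(1,\tau)\to\mu^*$ as $\tau\to0$.

\medskip\noindent{\bf Step 2: The algorithm with side information.} Let $t>0$. Initialize $Y$ with the columns of $S_O$. Begin with $d$ calls of \textsc{Step}$(0)$ that use the rows of $S_A$ in place of the random vector $z$. Then run the rounds as before.

Condition on $A$, which satisfies $\|AA^\top-\Lambda\|\le m^{-1/4}$ with probability $1-e^{-c\sqrt m}$. Include the columns of $W_O$ in $G$ and those of $W_A^\top$ in $G'$. The proof of Lemma~\ref{lem:SE} applies with
\[
B=[\sqrt\tau I,\ \sqrt tAV],\qquad\Xi\Xi^\top=\tau I+tM .
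\]
It gives $Q=\cQ(\tau I+tM)+o(1)$ and $M^+\succeq\cM(\tau I+tQ)-o(1)$. By monotonicity, the final state satisfies $Q\succeq q(t,\tau)-o(1)$.

The first block of $\widehat B$ is $\sqrt\tau\,\Omega+o(1)$, so $\Omega$ can now be estimated and removed. The remaining block, multiplied by $t^{-1/2}V^\top$, estimates $AP_V$. The resulting estimators of $O/\sqrt n$, of $e_j^\top A$ and of $OA/\sqrt n$ have squared errors
\[
d-\Tr\cM(\tau I+tQ),\qquad\lambda_j-Q_{jj},\qquad\Tr\Lambda-\Tr\big(Q\,\cM(\tau I+tQ)\big),
\]
up to $o(1)$. The posterior means do at least as well. Hence
\begin{equation}\label{achieve}
\liminf\frac{\E\|\bar O\|_F^2}n\ge\sum_j\mu_j,\qquad\liminf\E\|e_j^\top\bar A\|^2\ge q_j,\qquad\liminf\frac{\E\|\overline{OA}\|_F^2}n\ge\sum_jq_j\mu_j .
\end{equation}
In particular, $\liminf\partial_tf_n\ge\partial_tf$ and $\liminf\partial_\tau f_n\ge\partial_\tau f$.

\medskip\noindent{\bf Step 3: The area argument.} Let
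\[
\omega(s)=\max_q\sum_j\big(sq_j/2-\varphi_j(q_j)\big)=\frac1{2\alpha}\sum_j\big(\alpha\lambda_js-\log(1+\alpha\lambda_js)\big).
\]
The divergence of $\sqrt{sn}\,A+W_A$ from pure noise, divided by $n$, tends to $\omega(s)$. Thus $f_n(0,\tau)\to\psi(\tau I)+\omega(\tau)=f(0,\tau)$. Put $\Delta_n(\tau)=f_n(1,\tau)-f(1,\tau)$. By Step 2 and Fatou's lemma, applied first in $t$ and then in $\tau$,
\begin{equation}\label{fatou}
\liminf\Delta_n(\tau)\ge0,\qquad\limsup\Delta_n(\tau)\le\limsup\Delta_n(\tau')\quad\text{for }\tau<\tau' .
\end{equation}
Apply the chain rule to the divergence, starting with $S_O$. By convexity, the remaining conditional divergence can only increase if we condition on $O$ itself. Given $O$, the pair $(D,S_A)$ is a Gaussian observation of $A$ of total strength $n(\tau'+1)$. Therefore
\[
\limsup f_n(1,\tau')\le\psi(\tau'I)+\omega(\tau'+1).
\]
Write $\cM(\tau'I)=\mu_0I$. Convexity of $\psi$ gives $f(1,\tau')\ge\psi(\tau'I)+\omega(\tau'+\mu_0)$. The function $\omega$ is Lipschitz, and $\mu_0\to1$ as $\tau'\to\infty$. With~\eqref{fatou}, this proves $\Delta_n(\tau)\to0$ for every $\tau>0$.

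The functions $f_n(1,\cdot)$ are convex and their limit is differentiable, so $\partial_\tau f_n\to\partial_\tau f$. The first two bounds in~\eqref{achieve} add up to this limit. Each of them is therefore sharp at $t=1$:
\begin{equation}\label{exact}
\frac1n\E\|\bar O\|_F^2\to\sum_j\mu_j(1,\tau),\qquad\E\|e_j^\top\bar A\|^2\to q_j(1,\tau).
\end{equation}

\noindent{\bf Step 4: Removing the side information.} Take $t=1$, and let $\Sigma$ be the posterior covariance matrix of the vector $(O/\sqrt n,A)$. The derivative formula for the minimum mean squared error~\cite{PP09} reads
\[
\frac d{d\tau}\E\Tr\Sigma=-n\,\E\|\Sigma\|_F^2 .
\]
Also $\E\Tr\Sigma\le d+\Tr\Lambda$. So for each $\tau>0$ there is $\tau_n\in[\tau/2,\tau]$ at which $\E\|\Sigma\|^2\to0$. Give the estimators side information of strength $\tau_n$, and let $X=A-\bar A$. For any $\widehat A$ and $\Omega$,
\[
\|\widehat A-\Omega A\|_F^2\ge\big(\|\widehat A\|_F-\|\bar A\|_F\big)^2-2\|X\widehat A^\top\|_*+2\langle\bar A,X\rangle+\|X\|_F^2 .
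\]
The posterior mean of $\|X\widehat A^\top\|_*$ is at most $b\|\widehat A\|_F$, where $b=d\|\Sigma\|^{1/2}$. That of $\langle\bar A,X\rangle$ is zero. Minimizing over the value of $\|\widehat A\|_F$ yields
\[
\E L_A\ge\E\|A-\bar A\|_F^2-\E\big[2b\|\bar A\|_F+b^2\big]=\E\|A-\bar A\|_F^2-o(1).
\]
The mean squared error at $\tau_n$ is at least that at $\tau$. By~\eqref{exact}, $\liminf\E L_A\ge\sum_j(\lambda_j-q_j(1,\tau))$. The same argument applied to $O^\top/\sqrt n$ gives $\liminf\E L_O\ge\sum_j(1-\mu_j(1,\tau))$. For a unit vector $\widehat v$,
\[
\E(e_j^\top A\widehat v)^2\le\E\|e_j^\top\bar A\|^2+\E\|\Sigma\|\le q_j(1,\tau)+o(1).
\]
Letting $\tau\to0$ proves the three inequalities.

Finally, consider the minimax risks. Projecting an estimator onto a centered Frobenius ball that contains all admissible parameters does not increase its loss on the class. For such bounded estimators, the event $\|AA^\top-\Lambda\|>m^{-1/4}$ contributes $o(1)$ to the Bayes risk. So the minimax risks are at least $r_A-o(1)$ and $r_O-o(1)$. Theorem~\ref{thm:alg} holds along every sequence in the class, and it gives the matching upper bounds.
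\end{proof}

\end{document}
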